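# A short proof of the mesoscopic limit theorem for sparse random maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curien, Kortchemski and Marzouk determined the core size, the kernel defect and the mesoscopic scaling limit of sparse planar and unicellular random maps. We prove all three theorems by direct counting, without large deviations, the classification of Markovian triangulations, or excursion theory. The main observation is that, in the dual of a planar kernel, the cluster of triangles containing the root is a uniform triangulation with holes. The proof also covers all sparse maps whose number of faces is negligible compared with the genus, and it corrects one numerical constant.

## 1. Statement and previous work

Maps are connected, orientable, and rooted at a dart (an oriented edge). Loops and multiple edges are allowed. Let $M_n$ be a uniform map with $n$ edges, $f=f_n$ faces and genus $g=g_n$. Throughout,
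$$s:=f+2g\to\infty,\qquad s=o(n).$$

Deleting leaves repeatedly gives the *core* of $M_n$, with $C$ edges. Suppressing the vertices of degree 2 in the core gives the *kernel* $\mathfrak K$, with $K$ edges. The *defect* is $D=\sum_{x\in\mathfrak K}(\deg x-3)$. By Euler's formula,
$$K=3s-6-D,\qquad s-1\le K\le 3s.$$

We consider two regimes, each with an infinite cubic map $G$ and a constant $\lambda$.

* **(P)** $g=0$. Here $G$ is the dual of the type I uniform infinite planar triangulation (UIPT), and $\lambda=1/(6\sqrt3)$.
* **(H)** $f=o(g)$, which includes the unicellular case $f=1$. Here $G$ is the 3-regular tree, and $\lambda=0$.

Put $\kappa=\sqrt{3/2}$. Sample $\zeta>0$ with density $\kappa(2\pi x)^{-1/2}e^{-\kappa^2x/2}$, and then a Brownian excursion $\mathbf e$ of duration $\zeta$. Let $\mathcal T$ be the real tree with distance $\mathbf e(x)+\mathbf e(y)-2\min_{[x,y]}\mathbf e$, marked at time $0$ and at a uniform time. Its law is symmetric in the two marks.

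For a rooted map $H$, form $H^+$ by subdividing the root edge and attaching a pendant edge to the new vertex. Let $\mathfrak F$ be the space obtained by replacing the edges of $G^+$ with independent copies of $\mathcal T$, glued at their marks. It is pointed at the leaf of $G^+$. These are the limit spaces of [CKM].

**Theorem.** *Assume (P) or (H), and put $\mu_n=3(1-\lambda)\sqrt{3s^3/(2n)}$.*

**(a)** *$C/\sqrt{ns}\to\kappa$ and $D/s\to0$ in probability. This part holds without (P) or (H).*

**(b)** *If $\mu_n\to\mu\in[0,\infty)$, then $D$ converges in law to $\mathrm{Poisson}(\mu)$. If $\mu_n\to\infty$, then $D/\mu_n\to1$ in probability.*

**(c)** *The space $\sqrt{s/n}\cdot M_n$, pointed at its root vertex, converges in law to $\mathfrak F$ in the local pointed Gromov–Hausdorff topology.*

### Previous work

For $g=0$ and for $f=1$, these are the three main theorems of Curien, Kortchemski and Marzouk [CKM]. Theirs is the only proof I know. Its planar case rests on two results of Budzinski [B2]: local convergence of triangulations with defects, and large deviations for pattern counts. Both are derived from his classification of multi-ended Markovian triangulations.

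Budzinski notes that Krikun's enumeration [Kr] handles non-triangular faces that are simple and disjoint. Lions [Li] has recently obtained local limits of triangulations with simple disjoint boundaries, also in high genus. No result of [CKM], [B2] or [Li] is used below.

### What is new

The proof makes four simplifications.

| Step | In [CKM] | Here |
|---|---|---|
| Planar kernel | The two results of [B2] | Condition on the root cluster and take a ratio of two exact counts |
| Unicellular kernel | Configuration model, concentration, change of measure | A spanning-tree encoding |
| Core and defect | Sharp asymptotics of binomial sums, Catalan-weighted contractions, large deviations | Contract one edge and use two moment identities |
| Trees | Cyclically shifted bridges, Girsanov's formula, Bismut's decomposition | Compute the joint law of finitely many trees |

The extension from $f=1$ to $f=o(g)$ was predicted in [CKM] and needs no extra work.

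**A correction.** In [CKM], as here, $\lambda$ is the density of loops in $G$. The December 2021 version gives its planar value as $1-\sqrt3/2$. The correct value is $1/(6\sqrt3)$, so (b) is false with the printed number. Section 4 derives the value in two ways. I have not checked this point against the journal version.

## 2. Classical facts used

**(F1) Triangulations with holes** (Krikun [Kr]; bijective proof in [BF]). Consider planar maps with $r\ge1$ labelled faces, called holes, all other faces being triangles. The holes are bounded by vertex-disjoint simple cycles of lengths $\mathbf p=(p_1,\dots,p_r)$, and each has a marked corner. Suppose there are $v$ inner vertices, meaning vertices on no hole. Put $b=\sum p_i$ and $j=v+r-2$. Such maps have $q=b+2j$ triangles, and their number is
$$N(v;\mathbf p)=\frac{4^j\,(2b+3j-2)!!}{v!\,(2b+j)!!}\prod_i p_i\binom{2p_i}{p_i}
=\frac{8^j\,\Gamma(b+3j/2)}{2\,v!\,\Gamma(b+j/2+1)}\prod_i p_i\binom{2p_i}{p_i}.$$

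**(F2) The law of the UIPT** ([AS], [St]; for the formula see [B1, §1.2]). Uniform rooted planar triangulations converge locally to a one-ended, locally finite triangulation $\mathbb U$. Call *disc* a triangulation with one hole, rooted at a side of a triangle. Write $\Delta\subset W$ if the rooted map $W$ is obtained by filling the hole of the disc $\Delta$, without identifying any of its vertices. If $\Delta$ has perimeter $p$ and $u$ vertices in total, then
$$\mathbb P(\Delta\subset\mathbb U)=\psi(p,u):=\frac p6\binom{2p}{p}3^p\,(12\sqrt3)^{1-u}.$$

**(F3) Two counts.** There are $\frac cn\binom{2n}{n+c}$ sequences of $2c$ plane trees with $n-c$ edges in total, by the cycle lemma. There are $(4g-1)!!/(2g+1)$ rooted maps of genus $g$ with one vertex and one face [WL].

**(F4) Plane trees.** The contour function of a uniform plane tree with $m$ edges, with time divided by $2m$ and height by $\sqrt{2m}$, converges in law to the standard Brownian excursion [Ka]. Uniform convergence of contour functions implies Gromov–Hausdorff convergence of the coded trees, jointly with the points coded by convergent times [LG].

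We also use the de Moivre–Laplace local limit theorem.

## 3. Two counting arguments

### The decomposition

We use the core–kernel decomposition as in [CMS, CKM]. A *branch* is an oriented path with at least one edge, called its *spine*, together with a plane tree $t_a$ for each dart $a$ of the spine. The tree $t_a$ may be a single vertex. It is attached at the origin of $a$, on the right of $a$.

Every corner of the core lies on the right of exactly one outgoing dart. So a map is obtained from its kernel by replacing each edge with a branch. By (F3), the number of sequences of $k$ branches with $c$ spine edges and $n$ edges in total is
$$\mathrm{Br}(k,c,n)=\binom{c-1}{k-1}\,\frac cn\binom{2n}{n+c}.$$

There is a unique core dart $a$ such that the root of the map is $a$ or lies in $t_a$. We root the kernel at the dart running through $a$. This rule distributes the $2n$ darts of the map among the $2k$ darts of the kernel. Since branches can be permuted and reversed, each kernel dart receives $n/k$ darts on average over all sequences of branches. Hence the number of maps with $n$ edges, $c$ core edges and a given rooted kernel with $k$ edges is
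$$w(c,k)=\frac nk\,\mathrm{Br}(k,c,n)=\binom ck\binom{2n}{n+c}.\tag{1}$$

Let $\mathcal K_d$ be the set of rooted maps with $f$ faces, genus $g$, minimum degree at least 3 and defect $d$. Let $T_d=|\mathcal K_d|$, and let $\mathbb P_d$ be the uniform law on $\mathcal K_d$. The value $d=2s-5$ corresponds to one-vertex maps, and splitting vertices shows that $T_d>0$ exactly for $0\le d\le 2s-5$. We use three observations.

* By (1), given $C$ and $D=d$, the kernel has law $\mathbb P_d$.
* The law $\mathbb P_d$ is invariant under re-rooting at a uniform dart.
* The vertices of degree at least 4 in a map of $\mathcal K_d$ have total degree at most $4d$.

### Contracting the root edge

**Lemma 1.** *Let $0\le d\le 2s-5$, $k=3s-6-d$ and $R_d=(d+1)T_{d+1}/T_d$. Let $A$ be the event that the root edge is not a loop, and $A'$ the event that it joins two distinct vertices of degree 3. Then*
$$\frac{k-1}2\,\mathbb P_d(A')\le R_d\le\frac{k-1}2\,\mathbb P_d(A)\le\frac{3s}2 .$$

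*Proof.* The case $d=2s-5$ is trivial. Otherwise, contract a non-loop root edge, re-root at the next dart around its origin, and record the number $i$ of other darts at that origin. This is a bijection onto pairs consisting of a map in $\mathcal K_{d+1}$ and an integer $2\le i\le X-2$, where $X$ is the degree of its root vertex. Therefore
$$T_d\,\mathbb P_d(A)=T_{d+1}\,\mathbb E_{d+1}[X-3],\qquad T_d\,\mathbb P_d(A')=T_{d+1}\,\mathbb P_{d+1}(X=4).$$
A map in $\mathcal K_{d+1}$ has at most $d+1$ vertices of degree 4, and satisfies $\sum_x\deg x\,(\deg x-3)\ge4(d+1)$. Its root is uniform among $2(k-1)$ darts, so
$$\mathbb P_{d+1}(X=4)\le\frac{4(d+1)}{2(k-1)}\le\mathbb E_{d+1}[X-3].\qquad\square$$

## 4. The local limit of the kernel

**Proposition 2.** *Assume (P) or (H), and let $d=o(s)$. Then a map with law $\mathbb P_d$ converges locally in law to $G$. The root edge of $G$ is a loop with probability $\lambda$.*

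### Proof in regime (P)

Let $W$ be the dual map, viewed as a gluing of polygons and rooted at a side of a polygon. It is uniform among rooted planar maps with $s$ vertices, $k=3s-6-d$ edges and all face degrees at least 3. Its non-triangular faces have at most $4d$ sides in total. The case $d=0$ is (F2), so assume $d\ge1$.

**Step 1: the root cluster is uniform.** A *cluster* is a maximal set of triangles connected through shared edges. Glue the triangles of a cluster along the edges they share, and make no other identifications. In particular, a vertex at which the cluster touches itself is split into several vertices.

The result is a connected compact surface whose boundary consists of disjoint simple cycles. It has genus zero, because its interior embeds in the sphere. So it is a triangulation with holes as in (F1), whatever the shapes of the non-triangular faces and however they touch each other.

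With probability $1-o(1)$ the root lies in a triangle, and we work on that event. Label the holes of the root cluster and mark a corner in each, uniformly at random. Let $v,r,\mathbf p,b,q$ be its parameters, as in (F1).

Replace the root cluster by any other rooted triangulation with the same $(v,\mathbf p)$, gluing its boundary sides to the rest of $W$ in the same way. The surface is still a sphere, the face degrees are unchanged, and the new piece is again the root cluster. This operation is reversible. Hence, given $(v,\mathbf p)$, the root cluster is uniform among the $3q\,N(v;\mathbf p)$ triangulations with these parameters and a root side.

**Step 2: its boundary is short.** A cluster with $q$ triangles contains a uniform root with probability $3q/(2k)$. The boundary lengths of all clusters add up to at most $4d$. Thus
$$\mathbb E\Big[\frac b{3q}\,;\ \text{the root lies in a triangle}\Big]\le\frac{4d}{2k}\to0 .$$
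Since $d\ge1$, we have $1\le r\le b$. Together with $q=b+2(v+r-2)$, this gives, in probability,
$$v\to\infty,\qquad b/v\to0,\qquad q/v\to2.\tag{2}$$

**Step 3: one ratio.** Fix a disc $\Delta$ with perimeter $p$ and $u$ vertices, and fix a corner of its hole. Glue $\Delta$ into the last hole of a triangulation counted by $N(v-u;\mathbf p,p)$, matching the marked corners. This produces, injectively, a rooted triangulation with parameters $(v,\mathbf p)$ in which all vertices of $\Delta$ are inner. If this triangulation is the root cluster, then $\Delta\subset W$. By Step 1,
$$\mathbb P(\Delta\subset W\mid v,\mathbf p)\ge\frac{N(v-u;\mathbf p,p)}{3q\,N(v;\mathbf p)}.$$

In (F1), the factors belonging to the old holes cancel, $b$ increases by $p$, and $j$ increases by $1-u$. Under (2), the relation $\Gamma(x+y)\sim x^y\,\Gamma(x)$ for fixed $y$ shows that the ratio is asymptotic to
$$\frac{p\binom{2p}p}{6v}\;8^{1-u}\,v^u\;\frac{(3v/2)^{p+3(1-u)/2}}{(v/2)^{p+(1-u)/2}}=\psi(p,u).$$
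By Fatou's lemma and (F2),
$$\liminf_n\mathbb P(\Delta\subset W)\ge\mathbb P(\Delta\subset\mathbb U).\tag{3}$$

**Step 4: lower bounds suffice.** This is the usual hull argument (compare [AS, B1]). Fix $h\ge1$, and let $B_h$ be the union of the faces having a vertex at distance less than $h$ from the root vertex. The *hull* of $\mathbb U$ is the disc formed by $B_h$ and the finite components of its complement. Define the hull of $W$ in the same way, filling all complementary components except one with the most faces.

Let $\Delta$ be a possible hull of $\mathbb U$. Its boundary lies in $B_h(\Delta)$ and has no vertex at distance less than $h$ from the root. So if $\Delta\subset W$, then $B_h(W)=B_h(\Delta)$, and $W\setminus\Delta$ is a component of $W\setminus B_h(W)$. For large $n$ it is the largest one. By (3),
$$\liminf_n\mathbb P(\mathrm{hull}(W)=\Delta)\ge\mathbb P(\mathrm{hull}(\mathbb U)=\Delta).$$
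The right-hand sides sum to 1, so the hulls converge in law. The hull contains every face at dual distance less than $h$ from the root face. Hence the dual of $W$ converges locally to $G$.

Finally, the root edge of $G$ is a loop exactly when the root side of $\mathbb U$ is glued to another side of the same triangle. Such a triangle is a disc with $p=1$ and $u=2$, and two of its three rootings qualify. The probability is therefore $2\psi(1,2)=1/(6\sqrt3)$. $\square$

**Remark (a second derivation of $\lambda$).** Let $a_f$ count rooted cubic planar maps with $f$ faces. Then $a_3,a_4,a_5=4,32,336$, and $a_f/a_{f-1}\to12\sqrt3$ [B1, §1.1]. For $f\ge4$, delete a root loop together with its vertex and the edge attaching it, and suppress the resulting vertex of degree 2. This leaves a cubic map with $f-1$ faces and a marked side of an edge. The loop has two orientations, so the root is a loop with probability exactly $2a_{f-1}/a_f$, which tends to $1/(6\sqrt3)$.

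### Proof in regime (H)

We show that linearly many disjoint cycles have a superexponential cost, so that crude counts suffice. Lions [Li] uses the same principle to prove local planarity in high genus.

Put $i=2s-5-d$. Iterating the last bound of Lemma 1 gives
$$T_{2s-5}\le T_d\,(3s/2)^i/i!\le e^{3s/2}\,T_d.$$
Inserting $f-1$ consecutive contractible loops in the root corner of a one-vertex, one-face map shows, by (F3), that $T_{2s-5}\ge(4g-1)!!/(2g+1)$. Since $2g\sim s$,
$$T_d\ge s^{\,s-o(s)}.\tag{4}$$

Now take a map in $\mathcal K_d$ with $m$ vertex-disjoint cycles, and colour these cycles red. Choose a spanning tree containing all but one edge of each red cycle. Cut each of the $s-1$ edges outside the tree into two pendant halves. We obtain a rooted plane tree with a fixed number of edges, at most $4s$. Each edge is red or not, and is a half or not. So there are at most $16^{4s}$ such decorated trees.

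To recover the map, we must pair the halves. The red halves pair in only one way, since they are the ends of $m$ disjoint red paths. The others can be paired in at most $(2s)^{s-m}$ ways. By (4),
$$\mathbb P_d(\text{there are $m$ vertex-disjoint cycles})\le s^{-m+o(s)}.$$
Thus the maximum number of vertex-disjoint cycles is $o(s)$ in probability.

Fix $h$, and take a maximal family of vertex-disjoint cycles of length at most $2h+1$. Let $S$ consist of their vertices and all vertices of degree at least 4. The total degree $\deg S$ is $o(s)$ in probability. All other vertices have degree 3, so at most $3\cdot2^h\deg S$ darts start within distance $h$ of $S$.

Around the origin of any other dart, the ball of radius $h$ contains only vertices of degree 3. It contains no cycle, since it would then contain one of length at most $2h+1$ avoiding $S$, contrary to maximality. The root is a uniform dart, so the local limit is the 3-regular tree. $\square$

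## 5. Core and defect: proof of (a) and (b)

**The core given the kernel.** Condition on $K=k$. All estimates are uniform in $s-1\le k\le3s$. By (1),
$$(c+1-k)(n+c+1)\,w(c+1,k)=(c+1)(n-c)\,w(c,k).$$
Summing over $c$, as in Stein's method, gives for every function $\phi$
$$\mathbb E[(C-k)(n+C)\phi(C)]=\mathbb E[(C+1)(n-C)\phi(C+1)].$$
The difference of the two coefficients factors as
$$(x-k)(n+x)-(x+1)(n-x)=2x^2-(k-1)x-(k+1)n=2(x-\alpha)(x+\beta),$$
where $\alpha\sim\beta\sim\sqrt{nk/2}$. Take $\phi(x)=x-\alpha$ and put $\sigma^2=\mathbb E[(C-\alpha)^2]$. Then
$$2\beta\sigma^2\le2\,\mathbb E[(C-\alpha)^2(C+\beta)]=\mathbb E[(C+1)(n-C)]\le n(\alpha+\sigma+1).$$
Since $\alpha\sim\beta\gg\sqrt n$, this gives $\sigma=O(\sqrt n)=o(\alpha)$. Removing the conditioning,
$$C\big/\sqrt{nK/2}\to1\quad\text{in probability}.\tag{5}$$
In particular, $C\ge\frac12\sqrt{ns}$ with probability tending to 1.

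**The defect given the core.** Condition instead on $C=c\ge\frac12\sqrt{ns}$. For large $n$ we have $c\ge6s$. By (1), the conditional law $\pi$ of $D$ is proportional to $T_d\binom c{k_d}$, where $k_d=3s-6-d$. Therefore
$$(d+1)\pi(d+1)=\rho_d\,\pi(d),\qquad \rho_d:=R_d\,\frac{k_d}{c-k_d+1}\le\frac{9s^2}c\le18\sqrt{s^3/n},\tag{6}$$
where the bound comes from Lemma 1. Set $\rho_d=0$ for $d>2s-5$. Iterating (6) and summing over $d$ gives, for each $i\ge1$,
$$\mathbb E[D(D-1)\cdots(D-i+1)]=\mathbb E[\rho_D\,\rho_{D+1}\cdots\rho_{D+i-1}].\tag{7}$$

For $i=1$ this yields $\mathbb E[D]\le18\sqrt{s^3/n}=o(s)$. So $D/s\to0$ in probability, both conditionally and unconditionally. Hence $K/s\to3$, and (5) proves **(a)**.

By (a), it suffices to prove (b) conditionally on $C=c_n$, for an arbitrary sequence $c_n\sim\kappa\sqrt{ns}$. For any $d=o(s)$, Proposition 2 shows that both probabilities in Lemma 1 tend to $1-\lambda$. Thus
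$$\rho_d\sim\frac{3s}2(1-\lambda)\cdot\frac{3s}{\kappa\sqrt{ns}}=\mu_n .$$
Consequently $\rho_{D+i}/\mu_n\to1$ in probability for each fixed $i\ge0$. These ratios are bounded, by (6). Bounded convergence in (7) gives
$$\mathbb E[D(D-1)\cdots(D-i+1)]\sim\mu_n^{\,i}\qquad(i\ge1).$$
If $\mu_n\to\mu<\infty$, the method of moments gives the Poisson limit. If $\mu_n\to\infty$, the cases $i=1,2$ and Chebyshev's inequality give $D/\mu_n\to1$. This proves **(b)**. $\square$

## 6. The scaling limit: proof of (c)

By (a), we may condition on $C=c$ and $K=k$, for arbitrary admissible sequences $c\sim\kappa\sqrt{ns}$ and $k\sim3s$. Put $\theta=c/n$. Then
$$\theta\sim\kappa\sqrt{s/n}\to0,\qquad k/c\sim2\theta,\qquad \theta^{-2}=o(n).$$

### Marked trees

A *marked tree* $\tau$ is a plane tree with $|\tau|$ edges, together with a time in $\{0,\dots,2|\tau|\}$ of its contour. Its two marks are the root and the vertex visited at that time. Let $\mathrm{ht}(\tau)$ be the distance between them. Define the probability law
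$$\nu(\tau)=z^{|\tau|}/Z,\qquad z=(1-\theta^2)/4 .$$

The number of marked trees with $m$ edges is $\frac{2m+1}{m+1}\binom{2m}m\sim2\cdot4^m/\sqrt{\pi m}$. Riemann sums show that
$$Z\sim\int_0^\infty\frac{2e^{-\theta^2x}}{\sqrt{\pi x}}\,dx=\frac2\theta,$$
and that $\theta^2|\tau|$ has limiting density $e^{-x}/\sqrt{\pi x}$. Equivalently, $2|\tau|s/n$ converges in law to $\zeta$. Given the size, the tree and the time are independent and uniform. So by (F4),
$$\sqrt{s/n}\cdot\tau\to\mathcal T\quad\text{in law under }\nu,\tag{8}$$
as compact metric spaces with two marks.

### One marked tree for each edge of $\mathfrak K^+$

A marked tree with $\mathrm{ht}(\tau)=\ell-1$ is a path with $\ell$ vertices, each carrying a left and a right plane tree. Given a branch with spine $x_0,\dots,x_\ell$, slide each left tree from $x_i$ to $x_{i-1}$ and delete the last spine edge. This is a bijection from branches to marked trees. It removes one edge and changes distances by at most 2.

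Let $a$ be the core dart carrying the root, and $\bar a$ its reverse. The branch containing $a$ splits into four parts:

1. the branch before $a$;
2. the branch after $a$;
3. the tree $t_a$, with one of the $2|t_a|+1$ possible positions of the root;
4. the edge of $a$, with the tree $t:=t_{\bar a}$.

Part 3 is a marked tree whose second mark is the root vertex of $M_n$. Assign parts 1 and 2 to the two halves of the subdivided edge of $\mathfrak K^+$, and part 3 to the pendant edge. Each edge of $\mathfrak K^+$ now carries a marked tree, unless part 1 or 2 is empty. The next lemma shows in particular that this exception has probability $o(1)$.

**Lemma 3.** *Fix $J\ge3$. Condition also on $\mathfrak K$, and choose $J$ edges of $\mathfrak K^+$, including the three new ones. Let $\tau_1,\dots,\tau_J$ be their marked trees. Uniformly in these choices, the law of $(\tau_1,\dots,\tau_J,t)$ is within $o(1)$ in total variation of $\nu^{\otimes J}\otimes\gamma$, where $\gamma$ is the probability law $\gamma(t)=\frac12 4^{-|t|}$ on plane trees.*

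*Proof.* Fix $L$, and consider values satisfying
$$|\tau_i|\le L\theta^{-2},\qquad \mathrm{ht}(\tau_i)\le L\theta^{-1},\qquad |t|\le L.\tag{9}$$
Such values account for $m=J+|t|+\sum|\tau_i|=O(\theta^{-2})$ edges of the map, of which $\ell=O(\theta^{-1})$ are in the core. The other $k-J+2$ branches are arbitrary. So the probability of these values is exactly
$$\frac{\mathrm{Br}(k-J+2,\,c-\ell,\,n-m)}{w(c,k)}
=\frac{\binom{c-\ell-1}{k-J+1}}{\binom ck}\cdot\frac{c-\ell}{n-m}\cdot\frac{\binom{2n-2m}{n+c-m-\ell}}{\binom{2n}{n+c}} .$$

We estimate the three factors uniformly under (9). Since $\ell=o(c)$, the first is
$$\frac{\binom c{k-J+1}}{\binom ck}\prod_{i=0}^{\ell}\Big(1-\frac{k-J+1}{c-i}\Big)\sim(2\theta)^{J-1}e^{-2\theta\ell}.$$
The second is asymptotic to $\theta$.

For the third, consider
$$\mathbb P\big(\mathrm{Bin}(2n-2m,\tfrac{1+\theta}2)=n+c-m-\ell\big)\quad\text{and}\quad\mathbb P\big(\mathrm{Bin}(2n,\tfrac{1+\theta}2)=n+c\big).$$
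The deviations from the means are $\theta m-\ell=o(\sqrt n)$ and $0$. By the local limit theorem, both probabilities are asymptotic to $(\pi n)^{-1/2}$. The third factor is therefore asymptotic to
$$\Big(\frac{1+\theta}2\Big)^{m+\ell}\Big(\frac{1-\theta}2\Big)^{m-\ell}\sim z^me^{2\theta\ell}.$$

The exponentials cancel, and the product is asymptotic to
$$\tfrac12(2\theta)^Jz^m\sim\tfrac124^{-|t|}\prod_{i=1}^J\tfrac\theta2z^{|\tau_i|}\sim\gamma(t)\prod_{i=1}^J\nu(\tau_i).$$
By (8), taking $L$ large makes the limiting mass of (9) under $\nu^{\otimes J}\otimes\gamma$ arbitrarily close to 1. The lemma follows. $\square$

### Gluing

Regard edges as unit segments, which does not affect the scaling limit. Fix $h\ge2$, and consider the edges of $\mathfrak K^+$ having an endpoint at graph distance less than $h$ from its leaf. Let $X_{n,h}$ be the corresponding part of $M_n$, including part 4 above, with its intrinsic distance multiplied by $\sqrt{s/n}$.

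Let $\delta_{n,h}$ be the distance in $X_{n,h}$ from the root vertex to those vertices of $\mathfrak K^+$ that are at graph distance exactly $h$ from the leaf. Define $X_h\subset\mathfrak F$ and $\delta_h$ in the same way from $G^+$.

By Proposition 2, the finite graph along which the pieces are glued converges in law. By Lemma 3 and (8), the pieces converge jointly with it to independent copies of $\mathcal T$, while part 4 shrinks to a point. Gluing along a fixed finite graph is continuous, since each glued distance is a minimum of boundedly many sums, each of boundedly many distances within pieces. Hence
$$(X_{n,h},\delta_{n,h})\to(X_h,\delta_h)\quad\text{in law}.\tag{10}$$

It remains to exclude shortcuts, by a path count as in [CKM]. The distance $Y$ between the marks of $\mathcal T$ is almost surely positive, so $\mathbb E[e^{-\eta Y}]\le1/4$ for some $\eta>0$. At most $2^h$ self-avoiding paths with $h$ edges start at the leaf of $G^+$. By Markov's inequality, for every $x>0$,
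$$\mathbb P(\delta_h\le2x)\le2^h\,e^{2\eta x}\,4^{-h}\to0\qquad(h\to\infty).\tag{11}$$

If $\delta_{n,h}>2x$, then the balls of radius $x$ in $X_{n,h}$ and in $\sqrt{s/n}\cdot M_n$ are isometric. Indeed, a geodesic between two points of the ball stays within distance $2x$ of the root, so it cannot leave $X_{n,h}$. The same holds for $X_h$ and $\mathfrak F$ when $\delta_h>2x$.

Closed balls depend continuously on a pointed compact geodesic space. Letting $n\to\infty$ in (10), and then $h\to\infty$ using (11), shows that the ball of radius $x$ in $\sqrt{s/n}\cdot M_n$ converges in law to that of $\mathfrak F$. This holds for every $x$, which proves **(c)**. $\square$
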